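\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{applem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\sV}{\mathtt V}
\newcommand{\one}{\mathbf 1}
\newcommand{\Stand}{\operatorname{Stand}}
\newcommand{\sgn}{\operatorname{sgn}}
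\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ip}[2]{\langle #1 \,|\, #2\rangle}

\begin{document}

\title{Monotone geodesics of standard subspaces\\ and Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to unitary equivalence, all monotone geodesics in the set \(\Stand(\cH)\) of standard subspaces of a separable complex Hilbert space. They are not assumed to be continuous or outgoing. Each of them is the direct sum of a constant geodesic and a geodesic given by an explicit formula in terms of a contractive holomorphic function \(b\) on the right half-plane that is real on the real axis. All such functions of norm less than one occur, and those of norm one occur unless a linear boundary value problem has a non-zero solution. For scalar \(b\) we determine these exceptions by a summability condition on the zeros. We also prove that a standard subspace lies on a non-constant monotone geodesic if and only if its modular operator is unbounded.
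\end{abstract}

\tableofcontents

\section*{Introduction}

A closed real subspace \(\sV\) of a complex Hilbert space \(\cH\) is called \textit{standard} if
\[\sV\cap i\sV=\{0\}\qquad\text{and}\qquad\overline{\sV+i\sV}=\cH .\]
The closed operator \(x+iy\mapsto x-iy\) on \(\sV+i\sV\) has a polar decomposition \(J_\sV\Delta_\sV^{1/2}\), whose factors are the \textit{modular conjugation} and the square root of the \textit{modular operator} of \(\sV\) (\cite{Lo08}). Neeb showed in \cite{Ne18} that the product \(\sV_1\bullet\sV_2=J_{\sV_1}J_{\sV_2}\sV_2\) makes the set \(\Stand(\cH)\) of standard subspaces a reflection space. Its \textit{geodesics} are the maps \(\gamma:\R\to\Stand(\cH)\) with
\[\gamma(2t-s)=\gamma(t)\bullet\gamma(s)\qquad\forall s,t\in\R .\]
He characterized the dilation invariant geodesics that are monotone with respect to inclusion, using the theorems of Borchers and Wiesbrock, and he posed the problem of characterizing all monotone geodesics.

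The closest earlier result is the main theorem of Schober's paper \cite{Sc24}. It deals with monotone geodesics of the form \(\gamma(t)=U_t\sV\), with \(U\) strongly continuous, that are \textit{outgoing}:
\[\bigcap_{t\in\R}\gamma(t)=\{0\}\qquad\text{and}\qquad\overline{\bigcup_{t\in\R}\gamma(t)}=\cH .\]
The real Lax--Phillips Theorem then identifies \(\sV\) with a real form of the Hardy space \(H^2(\C_+,\cM_\C)\) for some real Hilbert space \(\cM\), and \(J_\sV\) takes the form \((\theta_hf)(x)=h(x)f(-x)\) for a unitary-valued function \(h\) with \(h(-x)=\overline{h(x)}=h(x)^*\). By \cite[Thm.~3.1.5]{Sc24}, such a function occurs exactly when its Hankel operator \(H_h\) is strictly positive and \(h=\beta(\mu,p,C)\), where \(\beta(\mu,p,C)\) is a symbol built from a Carleson measure \(\mu\), a real projection \(p\) and an operator \(C\). These parameters cannot be chosen freely. The unitarity of \(\beta(\mu,p,C)\) is a non-linear integral equation for \(\mu\), which is singled out in \cite[Sec.~3.2]{Sc24} as the hard part of the problem. The solutions given there are \(h=i\cdot\sgn\cdot\one\), which corresponds to Borchers' Theorem and is the only one for \(\dim\cM=1\), and a one-parameter family with \(\dim\cM=4\).

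More recently, Adamo, Neeb and Schober \cite{ANS26} studied outgoing one-parameter groups that need not be reflected by \(J_\sV\). They classified their spectral types, and they characterized when the reflection of a reflection positive Hilbert space is a modular conjugation. To our knowledge, neither the solutions of the unitarity equation nor the general monotone geodesics have been determined so far.

We determine both. Let \(\cM=\cM_+\oplus\cM_-\), and let \(b\) be a holomorphic function on the right half-plane whose values are contractions \((\cM_+)_\C\to(\cM_-)_\C\) and are real on \(\R_+\). We put
\[h_b(x)=\frac{2X+i\sgn(x)(\one-X^2)}{\one+X^2},\qquad\text{where}\quad X=\begin{pmatrix}0&b(|x|)^\top\\ b(|x|)&0\end{pmatrix}.\]
We show that these functions are all the solutions of the unitarity equation. The operator \(H_{h_b}\) is strictly positive unless \(b\) is \textit{degenerate}, which means that the equations
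\[\psi(x)=b(x)\phi(x),\qquad\phi(-x)=b(x)^\top\psi(-x),\qquad x>0,\]
have a non-zero solution in the Hardy space. Each non-degenerate \(b\) yields a monotone geodesic \(\gamma_b\). Our main result (Theorem~\ref{thm:main}) says that \textit{every monotone geodesic is equivalent to \(t\mapsto\sV_0\oplus\gamma_b(t)\), where the standard subspace \(\sV_0\) is unique up to unitary equivalence and \(b\) is unique up to constant orthogonal factors.} No continuity is assumed.

Degeneracy never occurs for \(\|b\|_\infty<1\). For scalar \(b\) we list the degenerate functions explicitly (Theorem~\ref{thm:scalar}). For operator-valued \(b\) of norm one, the exact criterion remains the linear problem above, and we complement it by two sufficient conditions for non-degeneracy.

We then ask which standard subspaces lie on a monotone geodesic. It is known that \(\sV\) contains a proper standard subspace, or equivalently admits a non-invertible unitary endomorphism, exactly when \(\Delta_\sV\) is unbounded (\cite[Sec.~2.1]{Ne21}; see also \cite[Sec.~3]{CL25}). We prove that \textit{every standard subspace with unbounded modular operator lies on an outgoing monotone geodesic} (Theorem~\ref{thm:through}). The geodesics coming from Borchers' Theorem only reach subspaces for which \(\log\Delta_\sV\) has Lebesgue spectrum.

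\medskip
\noindent\textbf{Outline of the paper:}

Section~\ref{sec:reduction} shows that monotone geodesics are automatically continuous and split into a constant and an outgoing part.

In Section~\ref{sec:symbols} we solve the unitarity equation (Theorem~\ref{thm:symbols}). The connection between positive Hankel operators and Pick functions is taken from \cite{ANS22,Sc24}. The new step is to continue the symbol itself from \(\R_+\) to the \textit{right} half-plane, where a Cayley transform turns all of its algebraic constraints into linear ones.

Section~\ref{sec:classification} contains the classification, its explicit form for \(\dim\cM=2\), and examples.

In Section~\ref{sec:through} we construct geodesics with a prescribed modular operator. The idea of using a Cauchy kernel and its Lyapunov equation comes from the inverse spectral theory of Hankel operators (\cite{MPT95}, \cite{PT25}). Two elementary integrals are treated in Appendix~\ref{app:integrals}.

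\medskip
Hilbert spaces are separable (but see Remark~\ref{rem:nonsep}) and may be zero. Scalar products are linear in the second argument. We write \(\R_\pm=\pm(0,\infty)\), and \(\C_+\), \(\C_-\), \(\C_r\) denote the open upper, lower and right half-plane. The self-adjoint generator of a unitary group \(U\) is denoted by \(\partial U\).

\section{Reduction to outgoing geodesics}\label{sec:reduction}

This section removes the two standing assumptions of \cite{Sc24}. We use the following facts from \cite[Sec.~2.1]{Lo08}. The map \(\sV\mapsto(\Delta_\sV,J_\sV)\) is a bijection onto the pairs \((\Delta,J)\) of an injective positive self-adjoint operator and an anti-unitary involution with \(J\Delta J=\Delta^{-1}\), and \(\sV\) is the fixed space of \(J_\sV\Delta_\sV^{1/2}\). The symplectic complement \(\sV'=i\sV^{\perp_\R}\) is standard, and
\[J_\sV\sV=\sV',\qquad J_{\sV'}=J_\sV,\qquad J_{A\sV}=AJ_\sV A^{-1}\]
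for every unitary or anti-unitary \(A\). Moreover,
\begin{equation}\label{eq:Jform}
\ip{v}{J_\sV w}=\ip{\Delta_\sV^{1/4}v}{\Delta_\sV^{1/4}w}\in\R\qquad\forall v,w\in\sV .
\end{equation}
Finally, \(J_\sV\) is the only anti-unitary involution \(J\) with \(J\sV=\sV'\) and \(\ip{v}{Jv}\geq0\) for all \(v\in\sV\) (\cite[Prop.~2.1.9]{Lo08}).

\subsection{Automatic continuity}

Since \(t\mapsto-t\) exchanges increasing and decreasing geodesics, we only consider the latter.

\begin{definition}
A \textit{monotone geodesic} is a map \(\gamma:\R\to\Stand(\cH)\) such that
\[\gamma(2t-s)=J_{\gamma(t)}J_{\gamma(s)}\gamma(s)\quad\forall s,t\in\R\qquad\text{and}\qquad\gamma(t)\subseteq\gamma(s)\quad\text{for }s\leq t .\]
Two monotone geodesics \(\gamma,\tilde\gamma\) are \textit{equivalent} if there is a unitary operator \(\Psi\) with \(\Psi\gamma(t)=\tilde\gamma(t)\) for all \(t\).
\end{definition}

Under the assumption that \(t\mapsto J_{\gamma(t)}\) is strongly continuous, the next proposition follows from \cite[Prop.~2.9]{Ne18}.

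\begin{prop}\label{prop:continuity}
The monotone geodesics are precisely the maps \(\gamma(t)=U_t\sV\), where \(\sV\) is standard and \(U\) is a strongly continuous unitary one-parameter group with
\begin{equation}\label{eq:group}
J_\sV U_t=U_{-t}J_\sV\quad\forall t\in\R\qquad\text{and}\qquad U_t\sV\subseteq\sV\quad\forall t\geq0 .
\end{equation}
The group is determined by the geodesic through \(U_t=J_{\gamma(t/2)}J_{\gamma(0)}\).
\end{prop}

\begin{proof}
If \eqref{eq:group} holds and \(\gamma(t)=U_t\sV\), then \(J_{\gamma(t)}=U_{2t}J_\sV\). This gives the geodesic equation and the formula for \(U_t\).

Conversely, let \(\gamma\) be a monotone geodesic, and put \(\sV=\gamma(0)\), \(J_t=J_{\gamma(t)}\) and \(W_t=J_{t/2}J_0\). Then \(W_t\sV=\gamma(t)\) and \(J_0W_tJ_0=W_t^{-1}\). From \(\gamma(2t-s)=J_t\gamma(s)'\) we get \(J_{2t-s}=J_tJ_sJ_t\). Hence \(J_{(n+1)a}J_{na}\) does not depend on \(n\in\Z\), and taking \(a=t/2\) gives \(W_{nt}=W_t^n\). In particular, the restriction of \(W\) to \(\Q\) is a group homomorphism.

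For \(v\in\sV\) put \(c_v(q)=\ip{v}{J_0W_qv}\). For rational \(q,r\geq0\) we have \(c_v(q+r)=\ip{W_qv}{J_0W_rv}\). By \eqref{eq:Jform} this number is real, and
\begin{equation}\label{eq:convex}
c_v(2q)-2c_v(q+r)+c_v(2r)=\big\|\Delta_\sV^{1/4}(W_qv-W_rv)\big\|^2\geq0 .
\end{equation}
Thus \(c_v\) is convex on each of the sets \(\frac1n\N_0\), hence on \(\Q\cap[0,\infty)\), and therefore continuous on \(\Q\cap\R_+\). For \(q\geq 0\), the real bilinear form
\[(v,w)\mapsto\ip{W_qw}{J_0v}=\ip{W_{q/2}v}{J_0W_{q/2}w}\]
on \(\sV\) is symmetric, so by polarization its values depend continuously on \(q\in\Q\cap\R_+\). Both \(\sV\) and \(J_0\sV\) are total in \(\cH\). Hence \(W|_\Q\) is weakly continuous at \(1\), and being unitary, it is strongly continuous there. Since \(\|W_q\xi-W_r\xi\|=\|W_{1+q-r}\xi-W_1\xi\|\), its orbit maps are uniformly continuous. So \(W|_\Q\) extends to a strongly continuous unitary group \(U\), which satisfies \eqref{eq:group} by continuity.

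Now let \(t\in\R\). For rational \(q<t<r\), monotonicity gives \(U_r\sV\subseteq\gamma(t)\) and \(U_{-q}\gamma(t)\subseteq\sV\). Letting \(q,r\to t\), we obtain \(\gamma(t)=U_t\sV\).
\end{proof}

\subsection{Splitting off the constant part}

For reflection positive one-parameter groups with cyclic positive subspace \(\cE_+\), the space \(\bigcap_tU_t\cE_+\) is known to consist of fixed vectors (\cite[Sec.~3.4]{NO18}). The following is a version of this fact for standard subspaces, where no cyclicity is needed.

\begin{prop}\label{prop:splitting}
Let \(\gamma(t)=U_t\sV\) be a monotone geodesic, let \(\cH_0\) be the space of \(U\)-fixed vectors and let \(\cH_1=\cH_0^\perp\). Then \(\gamma(t)=\sV_0\oplus\gamma_1(t)\) with \(\sV_0\in\Stand(\cH_0)\) and an outgoing monotone geodesic \(\gamma_1\) in \(\Stand(\cH_1)\).
\end{prop}

\begin{proof}
The projection onto \(\cH_0\) is the strong limit of \(\frac1T\int_0^TU_t\,dt\) as \(T\to\infty\), so it maps \(\sV\) into itself. Therefore \(\sV=\sV_0\oplus\sV_1\) with \(\sV_j=\sV\cap\cH_j\) standard in \(\cH_j\), and \(J_\sV=J_{\sV_0}\oplus J_{\sV_1}\). By Proposition~\ref{prop:continuity}, \(\gamma_1(t)=U_t\sV_1\) is a monotone geodesic.

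Let \(v\in\bigcap_tU_t\sV_1\). Then \eqref{eq:convex}, with \(U\) in place of \(W\), holds for all real \(q,r\). So \(t\mapsto\ip{v}{J_\sV U_tv}\) is a bounded convex function on \(\R\), hence constant. Now \eqref{eq:convex} and the injectivity of \(\Delta_\sV^{1/4}\) give \(U_qv=v\) for all \(q\), so \(v\in\cH_0\cap\cH_1=\{0\}\). Taking symplectic complements in \(\cH_1\), we also get
\[\Big(\bigcup_tU_t\sV_1\Big)'=\bigcap_tU_tJ_{\sV_1}\sV_1=J_{\sV_1}\bigcap_tU_{-t}\sV_1=\{0\},\]
so the real subspace \(\bigcup_tU_t\sV_1\) is dense in \(\cH_1\).
\end{proof}

\begin{remark}\label{rem:nonsep}
Neither proof uses separability. An arbitrary Hilbert space is an orthogonal sum of separable subspaces invariant under \(U\), \(J_\sV\) and \((\Delta_\sV^{is})_{s\in\R}\), and \(\sV\) decomposes accordingly. Every monotone geodesic is therefore a direct sum of geodesics of the kind classified below.
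\end{remark}

\section{Unitary symbols and Schur functions}\label{sec:symbols}

Throughout this section, \(\cM=\cM_+\oplus\cM_-\) is a real Hilbert space with complexification \(\cK=\cK_+\oplus\cK_-\), and
\[u=\begin{pmatrix}\one&0\\0&-\one\end{pmatrix}\in B(\cK).\]
A bar denotes complex conjugation of vectors and operators. An operator \(A\) is \textit{real} if \(\overline A=A\), and \(A^\top=\overline A^{\,*}\). On \(L^2(\R,\cK)\) we consider the maps
\[(S_tf)(x)=e^{itx}f(x),\qquad(Rf)(x)=f(-x),\qquad f^\sharp(x)=\overline{f(-x)},\]
and the projection \(P_+\) onto the Hardy space \(H^2(\C_+,\cK)\), whose orthogonal complement is \(RH^2(\C_+,\cK)\). Following \cite{Sc24}, for \(h\in L^\infty(\R,B(\cK))\) with multiplication operator \(M_h\), we write
\[\theta_h=M_hR\qquad\text{and}\qquad H_h=P_+\theta_hP_+\in B(H^2(\C_+,\cK)).\]
The functions \(e_s(z)=(z+is)^{-1}\), \(s>0\), are multiples of the reproducing kernels at the points \(is\). Hence the vectors \(e_sv\), \(v\in\cK\), are total in \(H^2(\C_+,\cK)\).

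\subsection{Positivity of the Hankel operator}

We first name the algebraic conditions of \cite[Thm.~3.1.5]{Sc24}, where our \(u\) is written as \(2p-\one\).

\begin{definition}
A function \(h\in L^\infty(\R,B(\cK))\) is \textit{admissible} if, for almost every \(x\), the operator \(h(x)\) is unitary and
\begin{equation}\label{eq:admissible}
h(-x)=\overline{h(x)}=h(x)^*=-uh(x)u .
\end{equation}
\end{definition}

\begin{definition}\label{def:schur}
Let \(\cS(\cM_+,\cM_-)\) be the set of \textit{real Schur functions}, that is, of holomorphic functions \(b:\C_r\to B(\cK_+,\cK_-)\) such that \(\|b\|_\infty=\sup_z\|b(z)\|\leq1\) and \(b(x)\) is real for \(x>0\). For such a function we put
\[X_b(z)=\begin{pmatrix}0&b(z)^\top\\ b(z)&0\end{pmatrix},\qquad z\in\C_r,\]
and
\begin{equation}\label{eq:hb}
h_b(\pm x)=\pm i\,(\one\mp iX_b(x))(\one\pm iX_b(x))^{-1},\qquad x>0 .
\end{equation}
\end{definition}

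This is the function from the introduction. The function \(X_b\) is holomorphic and contractive. For \(x>0\) the operator \(X_b(x)\) is real, self-adjoint and anticommutes with \(u\). It follows that \(h_b\) is admissible and that
\begin{equation}\label{eq:hbu}
h_b(\pm x)u=\pm i\,(\one\pm iX_b(x))^{-1}\,u\,(\one\pm iX_b(x)),\qquad x>0 .
\end{equation}

\begin{lem}\label{lem:positive}
For every \(b\in\cS(\cM_+,\cM_-)\) one has \(H_{h_b}\geq0\).
\end{lem}

\begin{proof}
For \(b_\epsilon(z)=(1-\epsilon)b(z+\epsilon)\), the functions \(h_{b_\epsilon}\) converge pointwise on \(\R\setminus\{0\}\) to \(h_b\) as \(\epsilon\downarrow0\). By dominated convergence it suffices to treat \(b_\epsilon\). With \(X=X_{b_\epsilon}\), the function \(G=(\one-iX)(\one+iX)^{-1}\) is bounded and holomorphic for \(\Re z>-\epsilon\), and
\[\Re G=\big((\one+iX)^{-1}\big)^*(\one-X^*X)(\one+iX)^{-1}\geq0 .\]
Let \(f\) be a finite sum of vectors \(e_sv\) and let \(h=h_{b_\epsilon}\). Since \(h(-x)=h(x)^*\), we have
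\[\ip{f}{H_hf}=2\Re\int_0^\infty\ip{f(x)}{iG(x)f(-x)}\,dx .\]
The function \(z\mapsto\ip{f(\bar z)}{iG(z)f(-z)}\) is holomorphic near the closed fourth quadrant and is \(O(|z|^{-2})\) at infinity. We may therefore move the path of integration to \(z=-i\lambda\), \(\lambda>0\), and obtain
\[\ip{f}{H_hf}=2\int_0^\infty\Re\ip{f(i\lambda)}{G(-i\lambda)f(i\lambda)}\,d\lambda\geq0 .\qedhere\]
\end{proof}

For the converse we use Loewner's Theorem in the following form (see \cite{Si19}). If \(g:\R_+\to\R\) is continuously differentiable and the kernel \(\frac{g(s)-g(t)}{s-t}\), with the value \(g'(s)\) on the diagonal, is positive semidefinite, then \(g\) extends holomorphically to \(\C\setminus(-\infty,0]\) with \(\pm\Im g\geq0\) on \(\C_\pm\).

\begin{lem}\label{lem:continuation}
Let \(h\) be admissible with \(H_h\geq0\). Then there is a holomorphic function \(G:\C_r\to B(\cK)\) with \(\Re G\geq0\) such that \(h(x)=iG(x)\) for almost every \(x>0\).
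\end{lem}

\begin{proof}
For \(v\in\cK\) put \(h_v(x)=\ip{v}{h(x)v}\) and
\[F_v(z)=\frac1{2\pi i}\int_\R\Big(\frac1{x-z}-\frac x{1+x^2}\Big)h_v(x)\,dx,\qquad z\in\C\setminus\R .\]
By \eqref{eq:admissible} we have \(h_v(-x)=\overline{h_v(x)}=-h_{uv}(x)\). The substitution \(x\mapsto-x\) therefore shows that \(F_v(-z)=F_{uv}(z)\) and that \(g_v(s)=-F_v(is)\) is real for \(s>0\). The kernel
\[\frac{g_v(s)-g_v(t)}{s-t}=-\frac1{2\pi}\int_\R\frac{h_v(x)}{(x-is)(x-it)}\,dx=\frac1{2\pi}\ip{e_sv}{H_he_tv}\]
is positive semidefinite, so Loewner's Theorem applies to \(g_v\). By the identity theorem, \(F_v(z)=-g_v(-iz)\) on \(\C_+\) and \(F_v(z)=-g_{uv}(iz)\) on \(\C_-\). The difference \(F_v(x+iy)-F_v(x-iy)\) is the Poisson integral of \(h_v\). Letting \(y\downarrow0\), we find that \(h_v=iG_v\) almost everywhere on \(\R_+\), where
\[G_v(z)=-i\big(g_{uv}(iz)-g_v(-iz)\big),\qquad z\in\C_r .\]
This function is holomorphic with \(\Re G_v\geq0\), and \(|G_v(1)|\leq\|v\|^2\) by continuity. With \(r=|z-1|/|z+1|\), the Schwarz--Pick Lemma gives \(|G_v(z)-G_v(1)|\leq r\,|G_v(z)+\overline{G_v(1)}|\), and so
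\begin{equation}\label{eq:Gbound}
|G_v(z)|\leq\frac{1+r}{1-r}\,\|v\|^2 .
\end{equation}

By polarization, for all \(v,w\in\cK\) the function \(-i\ip{v}{h(\cdot)w}\) agrees almost everywhere on \(\R_+\) with a holomorphic function \(G_{v,w}\) on \(\C_r\). This function is unique, so it depends sesquilinearly on \((v,w)\). By \eqref{eq:Gbound} these forms are bounded, locally uniformly in \(z\). Hence \(G_{v,w}(z)=\ip{v}{G(z)w}\) for a holomorphic function \(G:\C_r\to B(\cK)\) with \(\Re G\geq0\). As \(\cK\) is separable, \(h=iG\) almost everywhere on \(\R_+\).
\end{proof}

\begin{thm}\label{thm:symbols}{\rm\textbf{(Parametrization of the unitary symbols)}}
The map \(b\mapsto h_b\) is a bijection from \(\cS(\cM_+,\cM_-)\) onto the set of admissible functions \(h\) with \(H_h\geq0\).
\end{thm}

\begin{proof}
The map takes values in this set by Lemma~\ref{lem:positive}. It is injective because the Cayley transform is injective and \(b\) is determined by its values almost everywhere on \(\R_+\).

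Let \(h\) be admissible with \(H_h\geq0\), and take \(G\) from Lemma~\ref{lem:continuation}. By \eqref{eq:admissible} and continuity,
\[G(x)^{-1}=G(x)^*=\overline{G(x)}=uG(x)u\qquad\forall x>0 .\]
Since \(\Re G\geq0\), the function \(\Phi=(\one-G)(\one+G)^{-1}\) is holomorphic and contractive on \(\C_r\). Replacing \(G(x)\) by its inverse changes the sign of \(\Phi(x)\). Therefore \(X=-i\Phi\) satisfies
\[X(x)^*=\overline{X(x)}=X(x)\qquad\text{and}\qquad uX(x)u=-X(x)\qquad\forall x>0 .\]
So the lower left entry \(b\) of \(X\) is a real Schur function, and \(X=X_b\) on \(\R_+\). Inverting the Cayley transform gives \(h=h_b\) almost everywhere on \(\R_+\), and then on \(\R\) by \eqref{eq:admissible}.
\end{proof}

\begin{remark}
By \cite[Sec.~2.3]{Sc24}, the admissible functions with \(H_h\geq0\) are the symbols \(h=\beta(\mu,p,C)\) with \(2p-\one=u\) that have unitary values and satisfy \(h(-x)=\overline{h(x)}\). Theorem~\ref{thm:symbols} thus lists all solutions of the unitarity equation. It also answers \cite[Prob.~4.4.5]{NO18}, which asks for the unitary symbols of positive Hankel operators, within the class \eqref{eq:admissible}.
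\end{remark}

\subsection{Injectivity of the Hankel operator}

We next express the injectivity of \(H_{h_b}\) in terms of \(b\). The condition is an analogue of the pseudocontinuation criterion of Douglas, Shapiro and Shields \cite{DSS70}.

\begin{definition}\label{def:degenerate}
A function \(b\in\cS(\cM_+,\cM_-)\) is \textit{degenerate} if there are \(\phi\in H^2(\C_+,\cK_+)\) and \(\psi\in H^2(\C_+,\cK_-)\), not both zero, such that
\begin{equation}\label{eq:degenerate}
\psi(x)=b(x)\phi(x)\quad\text{and}\quad\phi(-x)=b(x)^\top\psi(-x)\qquad\text{for almost every }x>0 .
\end{equation}
\end{definition}

\begin{prop}\label{prop:kernel}
For every admissible \(h\) one has
\begin{equation}\label{eq:kernel}
\ker H_h=\{f\in H^2(\C_+,\cK):M_{hu}f\in H^2(\C_+,\cK)\}.
\end{equation}
The operator \(H_{h_b}\) is injective if and only if \(b\) is non-degenerate.
\end{prop}

\begin{proof}
We have \(H_hf=0\) if and only if \(R\theta_hf\in H^2(\C_+,\cK)\), and \(R\theta_h=-uM_{hu}\) by \eqref{eq:admissible}. This proves \eqref{eq:kernel}. The operator \(M_{hu}\) has square \(-\one\) and commutes with the anti-linear map \(\sharp\). Both maps therefore preserve \(\ker H_h\), and \(\sharp\) exchanges the eigenspaces of \(M_{hu}\) for \(\pm i\). Consequently, \(\ker H_h\neq\{0\}\) if and only if \(M_{hu}f=if\) for some non-zero \(f=(f_+,f_-)\in H^2(\C_+,\cK)\).

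For \(h=h_b\), by \eqref{eq:hbu}, this equation says that \((\one\pm iX_b(x))f(\pm x)\in\cK_\pm\) for almost every \(x>0\), that is,
\[f_-(x)+ib(x)f_+(x)=0\qquad\text{and}\qquad f_+(-x)-ib(x)^\top f_-(-x)=0 .\]
This is \eqref{eq:degenerate} for \(\phi=f_+\) and \(\psi=if_-\).
\end{proof}

By Fatou's Theorem, the strong limit \(b(i\lambda)=\lim_{x\downarrow0}b(x+i\lambda)\) exists for almost every \(\lambda\in\R\). For the scalar function theory used from here on we refer to \cite[Ch.~II]{Ga07}.

\begin{prop}\label{prop:criteria}
Each of the following conditions implies that \(b\in\cS(\cM_+,\cM_-)\) is non-degenerate:
\begin{enumerate}[\rm(a)]
\item For all \(\lambda\) in a subset of \(\R_+\) of positive measure, \(\|b(i\lambda)v\|<\|v\|\) for every non-zero \(v\in\cK_+\). This holds in particular if \(\|b\|_\infty<1\).
\item \(\displaystyle\int_0^\infty\frac{\log\|b(x)\|}{1+x^2}\,dx=-\infty\).
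\end{enumerate}
\end{prop}

\begin{proof}
Let \((\phi,\psi)\neq0\) solve \eqref{eq:degenerate}. The function \(\psi-b\phi\) is holomorphic in the open first quadrant and has non-tangential limit zero almost everywhere on \(\R_+\). By the Luzin--Privalov uniqueness theorem it vanishes. The same argument applies in the second quadrant, so for \(z\in\C_+\) we have
\begin{equation}\label{eq:quadrants}
\psi(z)=b(z)\phi(z)\quad\text{if }\Re z>0,\qquad\phi(z)=b(-z)^\top\psi(z)\quad\text{if }\Re z<0 .
\end{equation}
As \(b\) is contractive, continuity gives \(\|\phi(i\lambda)\|=\|\psi(i\lambda)\|\) for all \(\lambda>0\). In particular, neither \(\phi\) nor \(\psi\) is zero, and
\[\|b(i\lambda)\phi(i\lambda)\|=\|\psi(i\lambda)\|=\|\phi(i\lambda)\|\neq0\]
for almost every \(\lambda>0\). So (a) fails. Further, \(\log\|b(x)\|\geq\log\|\psi(x)\|-\log\|\phi(x)\|\) almost everywhere on \(\R_+\). For non-zero Hardy functions both logarithms are integrable against \((1+x^2)^{-1}dx\), so (b) fails as well.
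\end{proof}

\section{Classifying monotone geodesics}\label{sec:classification}

We now combine the two preceding sections. For \(E\subseteq L^2(\R,\cK)\) we write \(E^\sharp=\{f\in E:f^\sharp=f\}\). Then \(L^2(\R,\cK)\) and \(H^2(\C_+,\cK)\) are the complexifications of the real Hilbert spaces \(L^2(\R,\cK)^\sharp\) and \(H^2(\C_+,\cK)^\sharp\).

\subsection{The classification theorem}

We need the following known results.

\begin{thm}\label{thm:LP}{\rm\textbf{(Lax--Phillips, real version)} (\cite[Thm.~1.1.6, Prop.~B.3.1]{Sc24}, \cite[Cor.~2.7, Rem.~2.8]{ANS26})}
\begin{enumerate}[\rm(a)]
\item Let \(U\) be a strongly continuous orthogonal one-parameter group on a real Hilbert space \(\cE\). Let \(\cE_+\) be a closed subspace such that \(U_t\cE_+\subseteq\cE_+\) for \(t\geq0\), \(\bigcap_tU_t\cE_+=\{0\}\), and \(\bigcup_tU_t\cE_+\) is dense. Then \((\cE,\cE_+,U)\) is orthogonally equivalent to \((L^2(\R,\cM_\C)^\sharp,H^2(\C_+,\cM_\C)^\sharp,S)\) for some real Hilbert space \(\cM\).
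\item Every orthogonal equivalence between two such model triples is the multiplication by a constant orthogonal bijection \(\cM\to\tilde\cM\).
\item Every bounded operator on \(L^2(\R,\cM_\C)\) commuting with \(S\) is the multiplication by a function in \(L^\infty(\R,B(\cM_\C))\).
\end{enumerate}
\end{thm}

The next proposition is the equivalence of (a) and (c) in \cite[Thm.~3.1.5]{Sc24}, stated so that the complex structure is retained. We give a short proof along the same lines. It obtains the relation \(u^2=\one\) in a different way, because the polarization argument in \cite[Prop.~3.1.4]{Sc24} only tests vectors of the form \(z\otimes v\), which is not enough for \(\dim\cM\geq2\).

\begin{prop}\label{prop:model}
\begin{enumerate}[\rm(a)]
\item Let \(h\) be admissible with \(H_h\geq0\). Then \(M_{hu}\) is an orthogonal complex structure on \(L^2(\R,\cK)^\sharp\). In the resulting complex Hilbert space, \(\sV=H^2(\C_+,\cK)^\sharp\) is standard if and only if \(H_h\) is injective. In this case \(J_\sV=\theta_h\), and \(t\mapsto S_t\sV\) is an outgoing monotone geodesic.
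\item Every outgoing monotone geodesic is equivalent to one of this form.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put \(\cI=M_{hu}\) and \(\tau=uR\). By \eqref{eq:admissible}, both are orthogonal operators on \(L^2(\R,\cK)^\sharp\), and
\[\cI^2=-\one,\qquad\tau^2=\one,\qquad\tau\cI=-\cI\tau,\qquad\tau\sV=\sV^{\perp_\R},\qquad\theta_h=\cI\tau .\]
Hence \((\sV+\cI\sV)^{\perp_\R}=\tau(\sV\cap\cI\sV)\), so \(\sV\) is standard exactly when \(\sV\cap\cI\sV=\{0\}\). By \eqref{eq:kernel}, the complexification of \(\sV\cap\cI\sV\) is \(\ker H_h\).

Suppose that \(\sV\) is standard. The operator \(\theta_h\) is an anti-unitary involution with \(\theta_h\sV=\cI\sV^{\perp_\R}=\sV'\). For \(f\in\sV\), the complex scalar product of \(f\) and \(\theta_hf\) is therefore real, and so it equals \(\ip{f}{H_hf}\geq0\). These properties characterize \(J_\sV\). The group \(S\) commutes with \(\cI\) and satisfies \eqref{eq:group}, so \(t\mapsto S_t\sV\) is a monotone geodesic. It is outgoing because the Fourier transform maps \(S_t\sV\) onto \(L^2((t,\infty),\cM)\).

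(b) By Proposition~\ref{prop:continuity} and Theorem~\ref{thm:LP}(a), we may assume that \(\cH=L^2(\R,\cM_\C)^\sharp\) as a real Hilbert space, that \(\sV=H^2(\C_+,\cM_\C)^\sharp\) and that \(U=S\). Let \(\cI\) be the complex structure of \(\cH\). Then \(\tau=-\cI J_\sV\) is an orthogonal involution with \(\tau S_t=S_{-t}\tau\) and \(\tau\sV=\sV^{\perp_\R}=R\sV\). By Theorem~\ref{thm:LP}(b), \(R\tau\) is a constant orthogonal operator \(u\) on \(\cM\), and \(\tau^2=\one\) gives \(u^2=\one\). Let \(\cM_\pm=\ker(u\mp\one)\).

By Theorem~\ref{thm:LP}(c), applied to the complexification of \(\cI\), we have \(\cI=M_I\) for a unitary-valued function \(I\) with \(I^*=-I\) and \(I(-x)=\overline{I(x)}\). For \(h=Iu\) this gives \(h^*=-uhu\), \(h(-x)=\overline{h(x)}\) and \(J_\sV=\cI\tau=\theta_h\). From \(J_\sV^2=\one\) we get \(h(-x)=h(x)^*\), so \(h\) is admissible. The self-adjoint operator \(H_h\) is the complexification of its restriction to \(\sV\), which is positive by \eqref{eq:Jform}.
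\end{proof}

\begin{definition}
For \(b\in\cS(\cM_+,\cM_-)\), let \(\cH_b\) be the space \(L^2(\R,\cK)^\sharp\) with the complex structure \(M_{h_bu}\), and put
\[\sV_b=H^2(\C_+,\cK)^\sharp\subseteq\cH_b,\qquad\gamma_b(t)=S_t\sV_b .\]
We call \((\dim\cM_+,\dim\cM_-)\) the \textit{multiplicities} of \(\gamma_b\).
\end{definition}

\begin{thm}\label{thm:main}{\rm\textbf{(Classification of monotone geodesics)}}
\begin{enumerate}[\rm(a)]
\item Let \(b\in\cS(\cM_+,\cM_-)\). Then \(\sV_b\) is standard in \(\cH_b\) if and only if \(b\) is non-degenerate, which is always the case for \(\|b\|_\infty<1\). For non-degenerate \(b\), the map \(\gamma_b\) is an outgoing monotone geodesic and \(J_{\sV_b}=\theta_{h_b}\).
\item Every monotone geodesic is equivalent to
\[t\mapsto\sV_0\oplus\gamma_b(t)\subseteq\cH_0\oplus\cH_b\]
for a standard subspace \(\sV_0\subseteq\cH_0\) and a non-degenerate real Schur function \(b\).
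\item Two such geodesics \(\sV_0\oplus\gamma_b\) and \(\tilde\sV_0\oplus\gamma_{\tilde b}\) are equivalent if and only if a unitary operator \(\cH_0\to\tilde\cH_0\) maps \(\sV_0\) onto \(\tilde\sV_0\) and there are orthogonal bijections \(O_\pm:\cM_\pm\to\tilde\cM_\pm\) with
\[\tilde b(z)=O_-\,b(z)\,O_+^{-1}\qquad\forall z\in\C_r .\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) This follows from Theorem~\ref{thm:symbols} and Propositions~\ref{prop:kernel}, \ref{prop:criteria} and~\ref{prop:model}(a).

(b) By Proposition~\ref{prop:splitting} we may assume that the geodesic is outgoing. By Proposition~\ref{prop:model}(b) it comes from an admissible function \(h\) with \(H_h\geq0\). Theorem~\ref{thm:symbols} gives \(h=h_b\), and \(b\) is non-degenerate by (a).

(c) For \(O=O_+\oplus O_-\) one has
\begin{equation}\label{eq:covariance}
Ou=\tilde uO\qquad\text{and}\qquad Oh_bO^{-1}=h_{O_-bO_+^{-1}} .
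\end{equation}
So the conditions are sufficient. Conversely, an equivalence maps the intersection \(\sV_0\) of the first geodesic onto \(\tilde\sV_0\). It therefore maps \(\cH_0=\overline{\sV_0+i\sV_0}\) onto \(\tilde\cH_0\) and restricts to an equivalence \(\Psi\) of \(\gamma_b\) and \(\gamma_{\tilde b}\). This map intertwines the modular conjugations, hence also the groups \(S\), by Proposition~\ref{prop:continuity}. By Theorem~\ref{thm:LP}(b) it is a constant orthogonal map \(O\). Since \(\Psi\) intertwines the conjugations \(\theta_{h_b},\theta_{h_{\tilde b}}\) and the complex structures, we have \(Oh_b=h_{\tilde b}O\) and \(Oh_bu=h_{\tilde b}\tilde uO\). Thus \(Ou=\tilde uO\), that is, \(O=O_+\oplus O_-\). The claim follows from \eqref{eq:covariance} and the injectivity of \(b\mapsto h_b\).
\end{proof}

For outgoing groups that need not be reflected by \(J_\sV\), the spectral multiplicity can vary over a measurable partition of \(\R\) (\cite[Thm.~3.12]{ANS26}). For geodesics it is constant on each half-line:

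\begin{cor}\label{cor:spectrum}
On \(\cH_b\), the generator \(\partial S\) is unitarily equivalent to the multiplication by \(x\) on \(L^2(\R_+,\cK_+)\oplus L^2(\R_-,\cK_-)\).
\end{cor}

\begin{proof}
For \(x>0\) the operator \(Y(x)=(\one+X_b(x)^2)^{-1/2}(\one+iX_b(x))\) is unitary. By \eqref{eq:hbu} we have \(Yh_buY^{-1}=iu\), because \(X_b^2\) commutes with \(u\). So \(f\mapsto\sqrt2\,Yf|_{\R_+}\) identifies \(\cH_b\) with \(L^2(\R_+,\cK)\), equipped with the complex structure \(iu\). There \(S_t\) acts by \(e^{itx}=\exp(t\cdot iu\cdot xu)\), so its generator is \(xu\). It remains to apply \(\sharp\) to the \(\cK_-\)-component.
\end{proof}

\begin{remark}\label{rem:borchers}
By \cite[Thm.~3.2.4]{Sc24}, the quadruples of Borchers-type are those with \(h=i\cdot\sgn\cdot\one\), which means \(b=0\). Hence outgoing monotone geodesics that are not of Borchers-type exist for the multiplicities \((m,n)\) if and only if \(m,n\geq1\). The smallest possible value of \(\dim\cM\) is thus \(2\).
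\end{remark}

\subsection{Multiplicity two}

For \(\cM_+=\cM_-=\R\) the function \(b\) is scalar, and we can decide its degeneracy completely. Zeros are listed with multiplicity, and the constants \(\pm1\) count as Blaschke products.

\begin{thm}\label{thm:scalar}{\rm\textbf{(Classification in multiplicity two)}}
A function \(b\in\cS(\R,\R)\) is degenerate if and only if it is a Blaschke product of \(\C_r\) whose zeros \(a_n\) satisfy
\begin{equation}\label{eq:zeros}
\sum_n\frac{|\Im a_n|+\Re a_n\cdot\big(1+\big|\log|a_n|\big|\big)}{1+|a_n|^2}<\infty .
\end{equation}
The equivalence classes of outgoing monotone geodesics with multiplicities \((1,1)\) correspond bijectively to the pairs \(\{b,-b\}\) formed by all other functions in \(\cS(\R,\R)\).
\end{thm}

\begin{proof}
The second statement follows from the first and Theorem~\ref{thm:main}. For \(a\in\C_r\) put
\[\Lambda(a)=\int_0^\infty\log\Big|\frac{x+\bar a}{x-a}\Big|\,\frac{dx}{1+x^2}.\]
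The integrand is non-negative. The zeros of \(b\) are symmetric with respect to \(\R\), so by Lemma~\ref{lem:green} condition \eqref{eq:zeros} is equivalent to
\begin{equation}\label{eq:twosums}
\sum_n\Lambda(a_n)<\infty\qquad\text{and}\qquad\sum_{\Im a_n>0}\frac{\Im a_n}{1+|a_n|^2}<\infty .
\end{equation}

Let \(b\) be degenerate. By Proposition~\ref{prop:criteria}(a) and \(b(\bar z)=\overline{b(z)}\), it is inner. By \eqref{eq:quadrants} it agrees with \(\psi/\phi\) in the first quadrant. Being bounded, it therefore extends holomorphically across \(i\R_+\), and by symmetry across \(i\R_-\). So its singular measure is concentrated on \(\{0,\infty\}\), and there are \(\alpha_0,\alpha_\infty\geq0\) with
\[-\log|b(x)|=\frac{\alpha_0}x+\alpha_\infty x+\sum_n\log\Big|\frac{x+\bar a_n}{x-a_n}\Big|,\qquad x>0 .\]
By Proposition~\ref{prop:criteria}(b), this function is integrable against \((1+x^2)^{-1}dx\). Hence \(\alpha_0=\alpha_\infty=0\), so \(b\) is a Blaschke product, and the first sum in \eqref{eq:twosums} is finite. The zeros of \(b\) in \(\C_+\) are zeros of \(\psi=b\phi\neq0\), so the second sum is finite by the Blaschke condition for \(\C_+\).

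Conversely, let \(b\) be a Blaschke product satisfying \eqref{eq:twosums}. The first condition provides an outer function \(E\in H^2(\C_+)\) with
\[|E(x)|=\frac1{\sqrt{1+x^2}}\qquad\text{and}\qquad|E(-x)|=\frac{|b(x)|}{\sqrt{1+x^2}},\qquad x>0 .\]
The second provides a Blaschke product \(\Pi\) of \(\C_+\) with the zeros \(-\bar a_n\), \(\Im a_n>0\). Put \(\phi=\Pi E\). Let
\[b_N(z)=\pm\prod_{n\in I_N}\frac{z-a_n}{z+\bar a_n}\]
be the partial products over an increasing sequence of finite conjugation invariant families exhausting the zeros, with signs chosen so that \(b_N\to b\) on \(\C_r\). Then \(b_N(-z)b_N(z)=1\), and \(|b|\leq|b_N|\leq1\) on \(\R_+\). It follows that \(|b_N\phi|\leq(1+x^2)^{-1/2}\) almost everywhere on \(\R\).

The poles of \(b_N\) in \(\C_+\) are cancelled by \(\Pi\), and the remaining linear factors of its denominator are outer on \(\C_+\). So \(b_N\phi\) belongs to the Smirnov class, and by the bound above it lies in \(H^2(\C_+)\). By dominated convergence, \(b_N\phi\) converges in \(L^2\) to some \(\psi\in H^2(\C_+)\), with \(\psi(x)=b(x)\phi(x)\) and \(\psi(-x)=\phi(-x)/b(x)\) for almost every \(x>0\). This is \eqref{eq:degenerate}.
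\end{proof}

\subsection{Examples}

\begin{example}
The constant functions \(b=\tan(\alpha/2)\), \(0<\alpha<\frac\pi2\), give pairwise inequivalent outgoing monotone geodesics that are not of Borchers-type. Their symbols are
\[h_b(x)=\begin{pmatrix}i\sgn(x)\cos\alpha&\sin\alpha\\ \sin\alpha&i\sgn(x)\cos\alpha\end{pmatrix}.\]
\end{example}

\begin{example}
By Theorem~\ref{thm:scalar}, the inner function \(e^{-z}\) defines a monotone geodesic, and no finite Blaschke product does. For \(\kappa>1\), the real Blaschke product with the zeros \(n(\log n)^\kappa\), \(n\geq2\), defines a monotone geodesic if and only if \(\kappa\leq2\).
\end{example}

\begin{example}
For \(t\in[0,1]\) let
\[b_t(z)=\frac{\sqrt{1-t}}{1+t+2z}\begin{pmatrix}\sqrt{2z}&-\sqrt{1+t}\\ \sqrt{1+t}&\sqrt{2z}\end{pmatrix}.\]
Then \(b_t(z)^\top b_t(z)=\frac{1-t}{1+t+2z}\one\), and inserting this into \eqref{eq:hb} yields the \(4\times4\) symbols that were shown in \cite[Sec.~3.3]{Sc24} to define geodesics for \(t>\frac13\). The matrix \(b_t(z)\) is normal with the eigenvalues \(\sqrt{1-t}\,/(\sqrt{2z}\pm i\sqrt{1+t})\). Since \(\sqrt{2z}\) ranges over the sector \(|\arg w|<\frac\pi4\), we get
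\[\|b_t\|_\infty^2=\frac{2(1-t)}{1+t}.\]
So \(b_t\) is a Schur function exactly for \(t\geq\frac13\). It is then non-degenerate by Proposition~\ref{prop:criteria}(a), because it tends to zero at infinity. The exact parameter range of this family is therefore \(\frac13\leq t\leq1\).
\end{example}

\section{Geodesics through a given standard subspace}\label{sec:through}

The model \(\cH_b\) displays \(U\) and \(J_\sV\) but not \(\Delta_\sV\). In this section we start from a spectral model of \(\Delta_\sV\) and construct \(U\). We obtain it in the form \(U_t=\Delta_\sV^{-1/4}e^{-tA}\Delta_\sV^{1/4}\) for a bounded positive operator \(A\).

\subsection{A construction with a Cauchy kernel}

Throughout this subsection, \(\rho\) is a Borel measure on \(\R\), invariant under \(k\mapsto-k\), with
\begin{equation}\label{eq:rho}
\rho(\R)=\infty\qquad\text{and}\qquad\sup_{k\in\R}\rho([k,k+1])<\infty .
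\end{equation}
By the Schur test, every kernel dominated by \(e^{-\epsilon|k-l|}\) for some \(\epsilon>0\) defines a bounded operator on \(L^2(\rho)\). Norms and scalar products without an index refer to \(L^2(\rho)\), and functions of \(k\) act by multiplication.

\begin{definition}
Let \(\sV^\rho\subseteq L^2(\rho)\) be the standard subspace with the modular objects
\[\Delta=e^{4k}\qquad\text{and}\qquad(Jf)(k)=\overline{f(-k)} .\]
We define a bounded self-adjoint operator \(A\), commuting with \(J\), by
\[(AF)(k)=\int_\R\frac{F(l)}{2\cosh(k-l)}\,d\rho(l),\]
and put \(T_t=e^{-tA}\) for \(t\geq0\). Finally, let \(\cD=L^2(\R,\cosh(2k)\,d\rho(k))\).
\end{definition}

In the variable \(x=e^{2k}\), the kernel of \(A\) is the weighted Cauchy kernel \(\sqrt{xy}/(x+y)\). We have \(\cD\subseteq L^1(\rho)\cap L^2(\rho)\) and \(2\|F\|_\cD^2=\|e^kF\|^2+\|e^{-k}F\|^2\). Since \(\sV^\rho\) is the fixed space of \(Je^{2k}\),
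\begin{equation}\label{eq:Vrho}
\sV^\rho=\{e^{-k}F:F\in\cD,\ JF=F\}.
\end{equation}

\begin{lem}\label{lem:contraction}
The operators \(T_t\) restrict to a strongly continuous contraction semigroup on \(\cD\), and \(A\) is injective on \(\cD\).
\end{lem}

\begin{proof}
For \(-1<s<1\), let \(A_s\) be the bounded operator with the kernel \(e^{s(k-l)}/(2\cosh(k-l))\). Then \(A_s+A_s^*\) has the kernel \(\cosh(s(k-l))/\cosh(k-l)\). With the positive function \(w_s\) from Lemma~\ref{lem:fourier},
\[\ip{F}{(A_s+A_s^*)F}=\int_\R w_s(p)\,\Big|\int_\R e^{-ipk}F(k)\,d\rho(k)\Big|^2dp\qquad\forall F\in\cD .\]
For \(s=0\) this proves the injectivity. As \(\cD\) is dense in \(L^2(\rho)\), it also gives \(A_s+A_s^*\geq0\), so \(\|e^{-tA_s}\|\leq1\) for \(t\geq0\).

Let \(F\in\cD\). Comparing kernels, we get \(e^{sk}A^nF=A_s^ne^{sk}F\) for all \(n\). Since multiplication by \(e^{sk}\) is a closed operator, \(e^{sk}T_tF=e^{-tA_s}e^{sk}F\), and so \(\|e^{sk}T_tF\|\leq\|e^{sk}F\|\). By Fatou's Lemma on the left and dominated convergence on the right, this inequality persists for \(s=\pm1\). Hence \(T_t\) is a contraction of \(\cD\).

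As \(t\downarrow0\), the family \(T_tF\) is bounded in \(\cD\) and converges to \(F\) in \(L^2(\rho)\), so it converges weakly in \(\cD\). Together with \(\|T_tF\|_\cD\leq\|F\|_\cD\), this implies convergence in norm.
\end{proof}

The next lemma is the step that needs \(\rho(\R)=\infty\).

\begin{lem}\label{lem:isometry}
For \(F\in\cD\) and \(t\geq0\) one has \(\|e^{\pm k}T_tF\|=\|e^{\pm k}F\|\).
\end{lem}

\begin{proof}
Applying \(J\) exchanges the two signs, so we consider the upper one. The domain of the generator of \(T\) on \(\cD\) is dense and invariant, and the generator acts on it as \(-A\). Differentiating \(\|e^kT_tF\|^2\), we see that it suffices to prove
\[\Re\ip{e^kF}{e^kAF}=0\qquad\text{whenever }F\in\cD\text{ and }AF\in\cD .\]
Put \(g=e^kF\) and \(w=e^kAF\). Both lie in \(L^2(\rho)\), and
\[w(k)=\int_\R\sigma(k-l)g(l)\,d\rho(l),\qquad\text{where}\quad\sigma(y)=\frac1{1+e^{-2y}} .\]
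The function \(\sigma\) satisfies
\begin{equation}\label{eq:sigma}
\sigma(y)+\sigma(-y)=1\qquad\text{and}\qquad|\sigma(y)-\chi_{[0,\infty)}(y)|\leq e^{-2|y|}.
\end{equation}
Since \(F\in L^1(\rho)\), the integral \(m(N)=\int_{(-\infty,N]}g\,d\rho\) converges absolutely for every \(N\in\R\). By the estimate in \eqref{eq:sigma} and the Schur test, \(w-m\in L^2(\rho)\). Hence \(m\in L^2(\rho)\).

On the other hand, the identity in \eqref{eq:sigma} gives
\[2\Re\int_{(-\infty,N]}\overline g\,w\,d\rho=|m(N)|^2+2\Re\iint_{k\leq N<l}\overline{g(k)}\,\sigma(k-l)\,g(l)\,d\rho(l)\,d\rho(k).\]
By the Schur test, the last term is at most a constant times \(\|g\|\cdot\|\chi_{(N,\infty)}g\|\) in modulus, so it tends to zero as \(N\to\infty\). Therefore
\[\lim_{N\to\infty}|m(N)|^2=2\Re\ip{g}{w}.\]
By \eqref{eq:rho} and the symmetry of \(\rho\), every half-line \((N,\infty)\) has infinite measure. As \(m\in L^2(\rho)\), the limit must be zero.
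\end{proof}

\begin{prop}\label{prop:construction}
There is an outgoing monotone geodesic \(\gamma\) with multiplicities \((1,1)\) such that \(\gamma(0)=\sV^\rho\).
\end{prop}

\begin{proof}
The spaces \(e^{\pm k}\cD\) are dense in \(L^2(\rho)\). By Lemmas~\ref{lem:contraction} and~\ref{lem:isometry}, the formulas
\[U_t(e^{-k}F)=e^{-k}T_tF\qquad\text{and}\qquad\tilde U_t(e^kF)=e^kT_tF,\qquad F\in\cD,\ t\geq0,\]
define two strongly continuous semigroups of isometries of \(L^2(\rho)\). For \(F,F'\in\cD\) we have
\[\ip{\tilde U_te^kF}{e^{-k}F'}=\ip{T_tF}{F'}=\ip{F}{T_tF'}=\ip{e^kF}{U_te^{-k}F'},\]
so \(\tilde U_t=U_t^*\). Thus \(U_t\) is unitary, and \(U_{-t}=\tilde U_t\) extends \(U\) to a group. Since \(J\) commutes with \(T_t\) and \(Je^k=e^{-k}J\), we get \(JU_tJ=U_{-t}\). By \eqref{eq:Vrho} we also get \(U_t\sV^\rho\subseteq\sV^\rho\) for \(t\geq0\). So \(\gamma(t)=U_t\sV^\rho\) is a monotone geodesic. If \(e^{-k}F\in\sV^\rho\) is fixed by \(U\), then \(AF=0\), and so \(F=0\). By Proposition~\ref{prop:splitting}, \(\gamma\) is outgoing. It is therefore equivalent to \(\gamma_b\) for some \(b\in\cS(\cM_+,\cM_-)\).

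Pointwise complex conjugation on \(L^2(\rho)\) commutes with \(U\), so it transforms \(\partial U\) into \(-\partial U\). By Corollary~\ref{cor:spectrum}, \(\dim\cM_+=\dim\cM_-\geq1\). It remains to show that \(\dim\cK\leq2\).

The map \(F\mapsto e^{-k}F\) is an isometry from the real form \(\{F\in\cD:JF=F\}\) of \(\cD\) onto \(\sV^\rho\). After complexifying and applying the Fourier transform, we obtain a unitary equivalence of \((\cD,T)\) with the right shift semigroup on \(L^2(\R_+,\cK)\). Let \(Z\) be the generator of the adjoint semigroup on \(\cD\). It corresponds to the derivative on the Sobolev space \(W^{1,2}(\R_+,\cK)\). Evaluation at \(0\) thus gives a surjection \(\delta:\operatorname{dom}Z\to\cK\), continuous for the graph norm, with
\[\|\delta f\|_\cK^2=-2\Re\ip{f}{Zf}_\cD .\]

Multiplication by \(\omega(k)=1/\cosh(2k)\) maps \(L^2(\rho)\) boundedly onto a dense subspace of \(\cD\), and \(\ip{\omega F}{F'}_\cD=\ip{F}{F'}\). So the adjoint semigroup maps \(\omega F\) to \(\omega e^{-tA}F\). Hence \(\omega L^2(\rho)\) is a dense invariant subspace of \(\operatorname{dom}Z\), and therefore a core. On this core,
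\[\|\delta(\omega F)\|_\cK^2=\ip{F}{(\omega A+A\omega)F}.\]
The operator \(\omega A+A\omega\) has the kernel
\[\frac{\omega(k)+\omega(l)}{2\cosh(k-l)}=\omega(k)\,\omega(l)\cosh(k+l),\]
so its rank is at most two. The image of the core under \(\delta\) is thus at most two-dimensional. It is dense in \(\cK\), so \(\dim\cK\leq2\).
\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{thm:through}{\rm\textbf{(Standard subspaces on monotone geodesics)}}
For a standard subspace \(\sV\) of \(\cH\neq\{0\}\), the following are equivalent:
\begin{enumerate}[\rm(a)]
\item There is an outgoing monotone geodesic \(\gamma\) with \(\gamma(0)=\sV\).
\item There is a non-constant monotone geodesic \(\gamma\) with \(\gamma(0)=\sV\).
\item The modular operator \(\Delta_\sV\) is unbounded.
\end{enumerate}
If \(\Delta_\sV\) is unbounded and has simple spectrum, then the geodesic in {\rm(a)} can be chosen with multiplicities \((1,1)\).
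\end{thm}

\begin{proof}
(a) \(\Rightarrow\) (b) is clear.

(b) \(\Rightarrow\) (c): If \(\Delta_\sV\) is bounded, then \(\sV+i\sV=\cH\), so \(\sV\) is not properly contained in another standard subspace. Then \(U_{-t}\sV=\sV\) for all \(t\geq0\), and \(\gamma\) is constant.

(c) \(\Rightarrow\) (a): Direct sums of outgoing monotone geodesics are outgoing monotone geodesics. By Proposition~\ref{prop:construction}, it therefore suffices to write \(\sV\) as a direct sum of spaces \(\sV^\rho\).

Put \(L=\frac14\log\Delta_\sV\) and \(J=J_\sV\), so that \(JLJ=-L\). We decompose the spectral subspaces of \(L\) for the intervals \((n,n+1]\), \(n\in\N_0\), into non-zero cyclic subspaces. This gives mutually orthogonal spaces \(\cL_m\cong L^2(\nu_m)\), \(m\in\N\), on which \(L\) is the multiplication by \(k\). Here \(\nu_m\) is a probability measure on an interval \((n(m),n(m)+1]\). As \(\Delta_\sV\) is unbounded, the function \(m\mapsto n(m)\) takes infinitely many values. We have
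\[\cH=\ker L\oplus\bigoplus_m(\cL_m\oplus J\cL_m),\]
and \(Jf\mapsto\overline{f(-\,\cdot)}\) identifies \(J\cL_m\) with \(L^2(\check\nu_m)\), where \(\check\nu_m\) is the reflected measure. The space \(\ker L\) has an at most countable orthonormal basis \(\xi_1,\xi_2,\ldots\) of \(J\)-fixed vectors.

Next we partition \(\N\) into infinite sets \(N_1,N_2,\ldots\), on each of which \(n(\cdot)\) is injective. To this end, we run through a sequence in which every \(j\in\N\) occurs infinitely often. At each occurrence of \(j\), we add to \(N_j\) the smallest unused index \(m\) for which the value \(n(m)\) is not yet attained on \(N_j\). Such an index exists because \(n(\cdot)\) takes infinitely many values. At the first occurrence of each \(j\) the smallest unused index is taken, so every index is eventually used.

Let \(\rho_j=\sum_{m\in N_j}(\nu_m+\check\nu_m)\), with an additional unit mass at \(0\) if \(\xi_j\) exists. Each \(\rho_j\) is symmetric and satisfies \eqref{eq:rho}. The identification \(\cH\cong\bigoplus_jL^2(\rho_j)\) carries the modular objects of \(\sV\) to those of \(\bigoplus_j\sV^{\rho_j}\), so it identifies these two standard subspaces.

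If the spectrum is simple, then every spectral subspace is cyclic and \(\dim\ker L\leq1\). We may then take \(n(\cdot)\) injective on all of \(\N\), and \(\sV\cong\sV^\rho\) for a single measure \(\rho\).
\end{proof}

\begin{example}
For the counting measure \(\rho\) on \(\Z\), the modular operator of \(\sV^\rho\) has the simple eigenvalues \(e^{4n}\), \(n\in\Z\), and \(\sV^\rho\cap(\sV^\rho)'\) is one-dimensional. So already for scalar \(b\), the subspaces on an outgoing monotone geodesic can have pure point modular spectrum and need not be factorial. Neither happens for \(b=0\), where the modular group acts by dilations (\cite[App.~C]{Sc24}).
\end{example}

\appendix
\section{Two integrals}\label{app:integrals}

The first lemma was used for Theorem~\ref{thm:scalar}, the second for Lemma~\ref{lem:contraction}.

\begin{applem}\label{lem:green}
On \(\C_r\), the quotient of the two functions
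\[\Lambda(a)=\int_0^\infty\log\Big|\frac{x+\bar a}{x-a}\Big|\,\frac{dx}{1+x^2}\qquad\text{and}\qquad\frac{\Re a\cdot\big(1+\big|\log|a|\big|\big)}{1+|a|^2}\]
is bounded above and below by positive constants.
\end{applem}

\begin{proof}
Both functions are invariant under \(a\mapsto1/a\), the first by the substitution \(x\mapsto1/x\). So let \(r=|a|\geq1\) and \(c=\Re a/r\in(0,1]\). We have to compare \(\Lambda(a)\) with \(c(1+\log r)/r\). With \(s=2xr/(x^2+r^2)\), the logarithm in the integrand equals \(\artanh(cs)\), and convexity gives
\[cs\leq\artanh(cs)\leq c\artanh(s)=c\log\Big|\frac{x+r}{x-r}\Big| .\]
Since \(s\geq x/r\) for \(x\leq r\), we get \(\Lambda(a)\geq\frac c{2r}\log(1+r^2)\). Since \(\log\frac{r+x}{r-x}\leq4x/r\) for \(x\leq r/2\), we also get
\[\Lambda(a)\leq\frac{2c}r\log(1+r^2)+\frac cr\int_{1/2}^\infty\log\Big|\frac{y+1}{y-1}\Big|\,\frac{dy}{y^2},\]
and the last integral is finite.
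\end{proof}

\begin{applem}\label{lem:fourier}
For \(-1<s<1\) there is a strictly positive function \(w_s\in L^1(\R)\) with
\[\frac{\cosh(sy)}{\cosh y}=\int_\R w_s(p)\,e^{ipy}\,dp\qquad\forall y\in\R .\]
\end{applem}

\begin{proof}
Substituting \(x=e^{2y}\) in Euler's beta integral gives
\[\int_\R\frac{e^{\zeta y}}{\cosh y}\,dy=\frac\pi{\cos(\pi\zeta/2)},\qquad|\Re\zeta|<1 .\]
Averaging over \(\zeta=\pm s-ip\) and applying Fourier inversion, we obtain the formula with the exponentially decreasing function
\[w_s(p)=\frac12\Re\frac1{\cos(\pi(s+ip)/2)} .\]
It is positive because \(\Re\cos(\pi(s+ip)/2)=\cos(\pi s/2)\cosh(\pi p/2)>0\).
\end{proof}

\end{document}
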